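\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{The*}{Theorem}
\newtheorem{Lem}[The]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sff}{I\!I}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\zb}{{\bar z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Davey--Stewartson stationary tori in the 4--sphere]
{Davey--Stewartson stationary tori in the conformal 4--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


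\begin{abstract}
  A theorem of Bohle identifies the Davey--Stewartson stationary tori in the
  conformal 3--sphere with the constant mean curvature tori in space forms.
  We drop the assumption that the torus lies in a 3--sphere. A torus in the
  conformal 4--sphere is stationary if and only if it is obtained from a
  constant mean curvature surface by a Sym formula with a matrix as spectral
  parameter, or belongs to an explicit finite dimensional family governed by
  plane quartics. Both classes contain non--equivariant tori that lie in no
  3--sphere, and a stationary torus need be neither isothermic nor
  constrained Willmore.
\end{abstract}

\maketitle

\section{Introduction}

The Davey--Stewartson equation is to surfaces in 4--space what the
non--linear Schr\"odinger equation is to curves in 3--space. By Hasimoto's
transformation \cite{Ha} the latter describes the smoke ring flow, and the
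closed plane curves which this flow moves rigidly are the elastica.

The corresponding flow of surfaces was found by Konopelchenko \cite{Ko}
through the Weierstrass representation, and Taimanov \cite{Ta} showed how to
define it globally on tori with trivial normal bundle. In the M\"obius
invariant formulation of Burstall, Pedit, and Pinkall \cite{BPP}, a conformal
immersion $f\colon T^2\to S^4$ moves with normal velocity
\[ \dot f^\perp = J\sff^\circ(X,X). \]
Here $J$ is the complex structure of the normal bundle, $\sff^\circ$ the trace
free second fundamental form, and $X$ a holomorphic vector field. One calls
$f$ stationary if for all $X$ this is, up to reparametrization, an
infinitesimal M\"obius transformation.

Bohle \cite{Bo} proved that a torus contained in a 3--sphere is stationary
exactly when it is strongly isothermic and constrained Willmore, that is, by a
theorem of Richter, when it has constant mean curvature (CMC) in a space form.
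For general tori in $S^4$ he derived six equations expressing stationarity
\cite[Lemma~4.3]{Bo}. They involve the solution of a $\bar\partial$--problem
and, to our knowledge, have not been solved. We treat the general case:

\begin{The*}
  A torus in the conformal 4--sphere is Davey--Stewartson stationary if and
  only if it is of CMC type or of quartic type.
\end{The*}

Both types are described by the twistor lift $\phi\colon\C\to\C^4=\mathbb H^2$
of the torus, see Theorems~\ref{th:main} and~\ref{th:int}. For a torus of
\emph{CMC type} it solves
\[ \phi_\zb=q\,j\phi,\qquad q\phi_z=q_z\phi-Aj\phi, \]
where $q$ is the real conformal Hopf differential of a CMC surface and $A$ is a
constant matrix with $(Aj)^2\in\{0,\pm1\}$. These are the equations of the
extended frame of the CMC surface, with $A$ in place of the spectral
parameter. For a torus of \emph{quartic type} the function $q$ is complex and
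solves
\[ q_{zz}+wq+q_\zb=0,\qquad q_{\zb\zb}+\bar wq-q_z=0,\qquad
   w=2(\bar qq_\zb-q\bar q_\zb)+C. \]
The solutions $(q,C)$ of this system are parametrized by $\C^5$, and the
spectral parameter lies on a plane quartic. As for CMC tori, closing up is a
transcendental condition on these data. We do not list all its solutions.

The classification shows how much of Bohle's theorem survives in $S^4$. Outside
the finite dimensional quartic family, a stationary torus with flat normal
bundle is a CMC torus in a 3--dimensional space form, and the constrained
Willmore ones can be determined as well (Theorem~\ref{th:iso}). On the other
hand, for every $g\geq2$ some sinh--Gordon solution of spectral genus $g$
yields a stationary torus that is neither isothermic nor constrained Willmore
(Theorem~\ref{th:ex1}). The Clifford torus is a limit of embedded stationary
tori that are not of CMC type and whose quartics are smooth
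(Theorem~\ref{th:ex2}).

We avoid the $\bar\partial$--problem by working with the M\"obius vector field
that induces the flow. It acts on $\phi$ as the usual Davey--Stewartson Lax
operator, cf.~\cite{Ko,Ta}. Passing from commuting operators to an algebraic
curve is the method of Burchnall--Chaundy and Krichever \cite{Kr}; for general
tori in $S^4$ see \cite{BLPP,Mc}. The use of the extended frame of a CMC torus
at non--unitary parameters as a source of solutions to the Dirac equation is
familiar from the Darboux transformation \cite{CLP}.

\section{Invariants of Immersions into the Conformal 4--Sphere}
\label{sec:inv}

We use the quaternionic model of $S^4$, see \cite{BFLPP}, and relate it to the
invariants of \cite{BPP}. On $\C^4$ let
$j(x_1,x_2,x_3,x_4)=(-\bar x_2,\bar x_1,-\bar x_4,\bar x_3)$, and for
$A\in\End(\C^4)$ put
\[ \bar A=jAj^{-1}. \]
The points of $S^4$ are the \emph{quaternionic lines}, that is, the
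$j$--invariant complex planes $L\subset\C^4$. With the real structure
$j\wedge j$ and the form
$\langle x\wedge y,x'\wedge y'\rangle=-\det(x,y,x',y')$, the space
$\Lambda^2\C^4$ is the complexification of $\R^{5,1}$, and
$L\mapsto\Lambda^2L$ identifies $S^4$ with the projective lightcone.
Endomorphisms of $\C^4$ act on $\Lambda^2\C^4$ as derivations. The trace free
ones form the complexified Lie algebra of the M\"obius group.

Let $f\colon T^2=\C/\Gamma\to S^4$ be a conformal immersion, seen as a bundle
$L$ of planes, and let $z$ be a linear coordinate on $\C$. The null vectors in
the complexified tangent space $\Hom(L,\C^4/L)$ are the maps of rank at most
one, so the kernel of $f_\zb$ is a line bundle. A nowhere vanishing section
$\phi$ of this bundle over $\C$ has $\phi_\zb\in L=\Span\{\phi,j\phi\}$. Since
$\bar\partial$ is surjective on $C^\infty(\C)$, we can rescale $\phi$ such
that, with $\chi=j\phi$,
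\begin{equation}\label{eq:dirac}
  \phi_\zb=q\chi,\qquad \chi_z=-\bar q\phi.
\end{equation}
We call $\phi$ a \emph{twistor lift} of $f$ and $q$ its \emph{potential}. The
lift is unique up to a nowhere vanishing holomorphic factor, and $|q|$ is a
M\"obius invariant of $f$. Throughout, $\bar q_z$ means $\partial_z\bar q$.

That $f$ is immersed means that $\phi,\phi_z,\chi,\chi_\zb$ is a basis of
$\C^4$. Define $a,b,p,e$ by
\begin{equation}\label{eq:frame}
  \phi_{zz}=a\phi_z+b\phi+p\chi_\zb+e\chi,\qquad
  \chi_{\zb\zb}=\bar a\chi_\zb+\bar b\chi-\bar p\phi_z-\bar e\phi.
\end{equation}
The four components of $(\phi_{zz})_\zb=(q\chi)_{zz}$ are
\begin{equation}\label{eq:gcr}
  \begin{gathered}
    a_\zb=|p|^2-|q|^2,\qquad e=-p_\zb-\bar ap,\\
    b_\zb=a|q|^2+p\bar e-2\bar qq_z-q\bar q_z,\qquad
    W:=q_{zz}-aq_z-bq=e_\zb+\bar bp.
  \end{gathered}
\end{equation}

The lightcone lift $\Psi=\phi\wedge\chi$ has $\Psi_z=\phi_z\wedge\chi$,
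$\Psi_\zb=\phi\wedge\chi_\zb$ and $\Psi_{z\zb}=\phi_z\wedge\chi_\zb-|q|^2\Psi$.
These four vectors span the mean curvature sphere $\V$. The complexified normal
bundle $\V^\perp$ is spanned by the conjugate null vectors
$\nu_1=\phi\wedge\phi_z$ and $\nu_2=\chi\wedge\chi_\zb$, and
\begin{equation}\label{eq:nu}
  \begin{gathered}
    \Psi_{zz}=a\Psi_z+b\Psi+\bar q\nu_1-p\nu_2,\\
    (\nu_1)_z=a\nu_1+p\Psi_\zb+e\Psi,\qquad
    (\nu_2)_z=-\bar q\Psi_\zb+\bar q_\zb\Psi.
  \end{gathered}
\end{equation}
The function $\delta=2\langle\Psi_z,\Psi_\zb\rangle>0$ satisfies
$\delta_z=a\delta$, and $\psi=\delta^{-1/2}\Psi$ is the normalized lift of
\cite{BPP}. The conformal Hopf differential $\kappa$ and the Schwarzian $c$,
defined by $\psi_{zz}+\frac c2\psi=\kappa$, and the normal connection $D$ are
therefore
\begin{equation}\label{eq:kappa}
  \kappa=\delta^{-1/2}(\bar q\nu_1-p\nu_2),\qquad
  \tfrac c2=\tfrac12a_z-\tfrac14a^2-b,\qquad D\nu_1=a\,dz\,\nu_1.
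\end{equation}
In particular the normal bundle is flat if and only if $|p|=|q|$.

The torus is \emph{strongly isothermic} if $\kappa$ is real after a rotation of
$z$, that is, if $\bar\kappa$ is a constant multiple of $\kappa$. All
isothermic surfaces have flat normal bundle. The torus is \emph{constrained
Willmore} if $D_zD_z\bar\kappa+\frac c2\bar\kappa=\Re(\lambda\kappa)$ for some
$\lambda\in\C$, see \cite{BPP,Bo}. The left hand side is always real, so it
suffices to compare $\nu_2$--components. By \eqref{eq:kappa} the condition
becomes
\begin{equation}\label{eq:cw}
  W=\mu q-\bar\mu p\qquad\text{for some }\mu\in\C.
\end{equation}

We call $f$ \emph{equivariant} if the translations of $T^2$ in some direction
are induced by a 1--parameter group of M\"obius transformations. Then $|q|$ is
constant in that direction. We say that $\phi$ has \emph{constant multipliers}
if $\phi(z+\gamma)=h_\gamma\phi(z)$ with $h_\gamma\in\C_*$ for all
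$\gamma\in\Gamma$. Then $a$ and $b$ are periodic, while $p$, $q$ and $e$ have
the multipliers $h_\gamma/\bar h_\gamma$.

\begin{Lem}\label{lem:basic}
  Let $\phi$ have constant multipliers. Then neither $p$ nor $q$ vanishes
  identically, and the values of $\phi$ span $\C^4$. If $p$ and $q$ are
  constant in a common direction, then $f$ is equivariant.
\end{Lem}
\begin{proof}
  Integrating $a_\zb$ over $T^2$ gives $\int|p|^2=\int|q|^2$. This is not zero,
  because an immersed torus is not totally umbilic. At a point with $q\neq0$
  the vectors $\phi,\phi_z,\phi_\zb,\phi_{\zb\zb}$ are independent, so the
  values of $\phi$ span $\C^4$.

  If $p$ and $q$ are constant in some direction, the derivative of $a$ in that
  direction is holomorphic by \eqref{eq:gcr}. It is periodic with mean zero
  and hence vanishes. Then $e$ is constant in that direction, and so is $b$ by
  the same argument. Thus the frame equations \eqref{eq:dirac},
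  \eqref{eq:frame} are invariant under the corresponding translations.
\end{proof}

\section{Davey--Stewartson Flow and Its Generators}

The Davey--Stewartson flow for the coordinate $e^{-i\theta}z$ is the conformal
deformation with normal part $2\Re(e^{2i\theta}J\kappa)$, see \cite{BPP,Bo}. A
conformal deformation of a torus is determined by its normal part up to
translations of $T^2$. Hence $f$ is \emph{stationary} if and only if $J\kappa$
is the normal part of a complex M\"obius vector field. The tangential part of
this field then solves the $\bar\partial$--problem, so no assumption on the
normal bundle is needed.

Now $J\kappa=\pm i\delta^{-1/2}(\bar q\nu_1+p\nu_2)$. The normal part of
$A\Psi=A\phi\wedge\chi+\phi\wedge A\chi$ equals $-(\bar q\nu_1+p\nu_2)$ if and
only if there are functions $\alpha,\beta,w,g_1,g_2,g_3$ with
\begin{equation}\label{eq:gen}
  A\phi=\phi_{zz}+\alpha\phi_z+w\phi+g_1\chi,\qquad
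  A\chi=-\bar q\phi_z+\beta\chi_\zb+g_2\phi+g_3\chi.
\end{equation}
We call such an $A\in\End(\C^4)$ a \emph{generator}. Thus $f$ is stationary if
and only if it has a generator. We have
\begin{equation}\label{eq:tang}
  A\Psi\equiv(a+\alpha)\Psi_z+\beta\Psi_\zb-\bar q\nu_1-p\nu_2 \mod\Psi,
\end{equation}
so $\beta$ does not depend on the choice of $\phi$.

\begin{Lem}\label{lem:normal}
  Let $A$ be a generator. Then $\beta$ is constant and, after adding a scalar
  to $A$, there is a twistor lift with
  \begin{equation}\label{eq:lax}
    A\phi=\phi_{zz}+w\phi+\beta\phi_\zb,\qquad
    A\chi=\bar q_z\phi-\bar q\phi_z+\beta\chi_\zb.
  \end{equation}
  Every such lift is real analytic and has constant multipliers, $w$ is
  periodic, and
  \begin{equation}\label{eq:stat}
    q_{zz}+wq+\beta q_\zb=0,\qquad
    \bar q_{zz}+w\bar q-\beta\bar q_\zb=0,\qquad w_\zb=2(|q|^2)_z.
  \end{equation}
  Conversely, if \eqref{eq:stat} holds, the right hand sides of \eqref{eq:lax}
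  define an operator which preserves the space of scalar solutions
  $(\phi,\chi)$ of \eqref{eq:dirac}.
\end{Lem}
\begin{proof}
  Insert \eqref{eq:gen} into $(A\phi)_\zb=qA\chi$ and $(A\chi)_z=-\bar qA\phi$.
  Comparing coefficients of $\phi_z,\chi_\zb,\phi,\chi$ gives
  \begin{align*}
    \alpha_\zb&=0, & g_2&=\bar q_z-\alpha\bar q,\\
    g_1&=\beta q, & \beta_z&=0,\\
    w_\zb&=2\bar qq_z+q\bar q_z+\alpha|q|^2+qg_2, &
    \bar qg_3&=(g_2)_z+w\bar q-\beta\bar q_\zb,\\
    qg_3&=q_{zz}+\alpha q_z+wq+(g_1)_\zb, & (g_3)_z&=\beta|q|^2-\bar qg_1.
  \end{align*}
  So $\alpha$ is entire. Replacing $\phi$ by $g\phi$ with holomorphic $g$
  replaces $\alpha$ by $\alpha-2g_z/g$. There is therefore a lift with
  $\alpha=0$, and it is unique up to a constant factor. By uniqueness it has
  constant multipliers, which makes $w$, $\beta$ and $g_3$ periodic. The last
  two are anti--holomorphic and hence constant. Subtracting $g_3$ from $A$
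  leaves \eqref{eq:lax} and \eqref{eq:stat}. The computation uses only
  \eqref{eq:dirac}, so reading it backwards proves the converse.

  The first equation of \eqref{eq:stat} and
  $w_{z\zb}=4q_z\bar q_z-4w|q|^2-2\beta(\bar qq_\zb-q\bar q_\zb)$ form an
  analytic semilinear elliptic system for $(q,w)$. Smooth solutions of analytic
  elliptic systems are analytic \cite{Mo}. This applies to $(q,w)$ and then, by
  \eqref{eq:dirac}, to $\phi$.
\end{proof}

The substitution $z=\tau\tilde z$ changes $(A,q,\beta)$ into
$(\tau^2A,\bar\tau q,\tau^2\beta/\bar\tau)$. We may thus assume that
$\beta\in\{0,1\}$.

\section{Davey--Stewartson Stationary Tori}

\begin{The}\label{th:main}
  A conformal immersion $f\colon T^2\to S^4$ is stationary if and only if, for
  a suitable linear coordinate $z$, there are a twistor lift $\phi$, a function
  $w$ and $A\in\End(\C^4)$ of one of the following two types.
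  \begin{enumerate}[\rm(I)]
  \item \emph{CMC type.} The potential is real and, for some $E\in\{1,0,-1\}$,
    \begin{equation}\label{eq:I}
      q_{zz}+wq=0,\qquad w_\zb=2(q^2)_z,\qquad qq_{z\zb}-|q_z|^2+q^4=E.
    \end{equation}
    Moreover $A\bar A=E$, and \eqref{eq:lax} holds with $\beta=0$.
  \item \emph{Quartic type.} For some $C\in\C$,
    \begin{equation}\label{eq:II}
      q_{zz}+wq+q_\zb=0,\quad q_{\zb\zb}+\bar wq-q_z=0,\quad
      w=2(\bar qq_\zb-q\bar q_\zb)+C.
    \end{equation}
    Moreover $A\bar A=\bar AA$, and \eqref{eq:lax} holds with $\beta=1$.
  \end{enumerate}
  A torus of CMC type is also of quartic type if and only if it is equivariant.
\end{The}

The first two equations of \eqref{eq:I} say that $q$ and $2w$ are the Hopf
differential and the Schwarzian of an isothermic Willmore immersion
$\C\to S^3$. By Thomsen's theorem this is a minimal surface in a space form,
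see \cite{BPP}. Where $q^2=e^{2\omega}$ is non--zero, the third equation
implies the first two with $w=-q_{zz}/q$. It is the Gauss equation
\[ \omega_{z\zb}+e^{2\omega}-Ee^{-2\omega}=0 \]
of that minimal surface and of its CMC cousins.

For the proof we turn \eqref{eq:lax} into a first order system. Let $(q,w)$
solve \eqref{eq:stat} with $\beta\in\{0,1\}$ and put
\[ n=\bar qq_\zb-q\bar q_\zb,\qquad N=\beta w-n,\qquad
   s=q_{z\zb}+(|q|^2+\beta^2)q. \]
The first two equations of \eqref{eq:stat} give $n_\zb=\beta(|q|^2)_z$. In
particular \eqref{eq:II} implies \eqref{eq:stat}. All three equations together
give
\begin{equation}\label{eq:ds}
  \begin{gathered}
    n_\zb=N_\zb=\beta(|q|^2)_z,\\
    s_z=-q^2\bar q_z-wq_\zb+\beta\bar wq,\qquad
    s_\zb=-q^2\bar q_\zb-\bar wq_z-\beta wq.
  \end{gathered}
\end{equation}
Let $u,v$ be constant endomorphisms of a complex vector space. For a quadruple
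$\Xi=(\phi,X,\chi,Y)$ of functions with values in that space consider
\begin{equation}\label{eq:lin}
  \begin{split}
    \Xi_z&=\bigl(X,\ (u-w)\phi-\beta q\chi,\ -\bar q\phi,\
           -\bar q_\zb\phi-|q|^2\chi\bigr),\\
    \Xi_\zb&=\bigl(q\chi,\ q_z\chi-|q|^2\phi,\ Y,\
           (v-\bar w)\chi+\beta\bar q\phi\bigr),
  \end{split}
\end{equation}
and define $R=(R_1,R_2,R_3,R_4)$ by $R=\M(u,v)\Xi$, where
\[ \M(u,v)=\begin{pmatrix}
    v&-\beta&q_\zb&-q\\
    N-\beta u&v&s&-q_z\\
    -\bar q_z&\bar q&u&-\beta\\
    -\bar s&\bar q_\zb&\bar N-\beta v&u
  \end{pmatrix}. \]

\begin{Lem}\label{lem:lin}
  If derivatives of $\Xi$ are evaluated by \eqref{eq:lin}, then
  \begin{align*}
    (R_1)_z&=R_2,\qquad (R_3)_z=0,\qquad (R_4)_z=\beta\bar qR_1-|q|^2R_3,\\
    (R_2)_z&=(u-w)R_1-q_\zb R_3+qR_4+\bigl(vu-uv+(\beta w-2n)_z\bigr)\phi.
  \end{align*}
  The $\zb$--derivatives are obtained from these by the symmetry
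  \[ (z,q,w,u,v,\phi,X,R_1,R_2)\leftrightarrow
     (\zb,-\bar q,\bar w,v,u,\chi,Y,R_3,R_4). \]
  Moreover $(\Xi_z)_\zb-(\Xi_\zb)_z=(0,qR_3,0,\bar qR_1)$.
\end{Lem}
\begin{proof}
  Differentiation gives $(R_1)_z=R_2$ and
  \begin{align*}
    (R_3)_z={}&-(\bar q_{zz}+w\bar q-\beta\bar q_\zb)\phi,\\
    (R_2)_z={}&\bigl(v(u-w)+N_z-\bar qs+q_z\bar q_\zb\bigr)\phi+(N-\beta u)X\\
       &+(s_z+|q|^2q_z-\beta qv)\chi-q_{zz}Y,\\
    (R_4)_z={}&(\beta\bar qv-\bar s_z-w\bar q_\zb-\bar q\bar N)\phi
       -(|q|^2+\beta^2)\bar qX\\
       &+(\bar N_z-\beta q\bar q_\zb-|q|^2u)\chi,\\
    (X_z)_\zb-(X_\zb)_z={}&(2\bar qq_z+q\bar q_z-w_\zb)\phi+|q|^2X\\
       &+(qu-q_{zz}-wq-\beta q_\zb)\chi-\beta qY.
  \end{align*}
  Now insert \eqref{eq:stat}, \eqref{eq:ds} and
  $n_z=\bar qs-q\bar s+q_\zb\bar q_z-q_z\bar q_\zb$. The mixed derivatives of
  $\phi$ agree by inspection. The remaining formulas follow because the
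  symmetry preserves \eqref{eq:stat} and \eqref{eq:lin} and sends $(n,N,s)$ to
  $(\bar n,\bar N,-\bar s)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:main})]
  In both types $A$ is a generator, so $f$ is stationary. Conversely, let $f$
  be stationary and take $A$ and $\phi$ as in Lemma~\ref{lem:normal}, with
  $\beta\in\{0,1\}$. Applying $j$ to \eqref{eq:lax} gives
  \begin{equation}\label{eq:laxbar}
    \bar A\chi=\chi_{\zb\zb}+\bar w\chi+\beta\chi_z,\qquad
    \bar A\phi=q\chi_\zb-q_\zb\chi+\beta\phi_z.
  \end{equation}
  So $\Xi=(\phi,\phi_z,\chi,\chi_\zb)$ solves \eqref{eq:lin} with
  $(u,v)=(A,\bar A)$, and $R_1=R_3=0$. Lemma~\ref{lem:lin} yields first
  $R_2=R_4=0$ and then
  \[ [A,\bar A]\phi=(\beta w-2n)_z\,\phi. \]
  The continuous function $(\beta w-2n)_z$ takes values in the spectrum of a
  fixed matrix, so it is constant. Being the derivative of a periodic function,
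  it is zero. Since the values of $\phi$ span $\C^4$, we get $[A,\bar A]=0$.
  By \eqref{eq:ds} the function $C=\beta w-2n$ is constant. If $\beta=1$, this
  is type (II). Hence $f$ is of quartic type as soon as it has some generator
  with $\beta\neq0$.

  Let $\beta=0$. Then $n$ is constant. Applying $A$ to the second equation of
  \eqref{eq:laxbar} and using $R_3=R_4=0$ gives
  \[ A\bar A\phi=E\phi+n\phi_z+\bar nq\chi,\qquad
     E:=q\bar s-|q_\zb|^2. \]
  Applying $j$ gives $A\bar A\chi=\bar E\chi+\bar n\chi_\zb-n\bar q\phi$. If
  $n\neq0$, then $A+A\bar A$ is a generator with $\beta=\bar n\neq0$, and $f$
  is of quartic type. If $n=0$, the unimodular function $q/\bar q$ is
  holomorphic and hence locally constant where $q\neq0$. As $q$ is analytic, it
  becomes real after multiplying $\phi$ by a constant. Now $A\bar A\phi=E\phi$
  shows as before that $E$ is constant and that $A\bar A=E$. A real scaling of
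  $z$ multiplies $E$ by an arbitrary positive number. This is type (I).

  Finally, let $f$ be of CMC type. If $f$ is equivariant, adding the
  infinitesimal symmetry to $A$ gives a generator with $\beta\neq0$, by
  \eqref{eq:tang}. Conversely, suppose that $f$ has two generators with
  different $\beta$. The real or the imaginary part of their difference is a
  M\"obius vector field tangent to $f$ and not identically zero along $f$. It
  induces a conformal, hence constant, vector field on $T^2$, so $f$ is
  equivariant.
\end{proof}

\section{Integration of the Stationary Equations}

We now determine all solutions on $\C$ of the equations in
Theorem~\ref{th:main}.

\begin{The}\label{th:int}
  \leavevmode
  \begin{enumerate}[\rm(a)]
  \item Let $q$ solve \eqref{eq:I} with $q(0)\neq0$, and let $A\bar A=E$. Then
    \eqref{eq:dirac} and \eqref{eq:lax} with $\beta=0$ have a unique solution
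    $\phi\colon\C\to\C^4$, $\chi=j\phi$, for every initial value
    $\phi_0\neq 0$. If $E=1$, then $f=\Span\{\phi,j\phi\}$ is either constant
    or an immersion.
  \item For every $C$ and all values of $q,q_z,q_\zb,q_{z\zb}$ at $z=0$, the
    system \eqref{eq:II} has a unique solution on $\C$. It is bounded, and the
    quartic
    \begin{multline*}
      F(u,v)=\det\M(u,v)=u^2v^2-u^3-v^3+Cu^2+\bar Cv^2\\
      +F_{11}uv+F_{10}u+\bar F_{10}v+F_{00}
    \end{multline*}
    does not depend on $z$.
  \item Let $q$ solve \eqref{eq:II}, and let $A\bar A=\bar AA$. The solutions
    of \eqref{eq:dirac} and \eqref{eq:lax} with $\beta=1$ correspond, through
    $\phi_0=\phi(0)$ and $X_0=\phi_z(0)$, to the solutions of the algebraic
    equation
    \begin{equation}\label{eq:init}
      \M(A,\bar A)|_{z=0}\,(\phi_0,X_0,j\phi_0,jX_0)=0.
    \end{equation}
    If $f$ is immersed at some point, then $F(A,\bar A)=0$.
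  \end{enumerate}
  An immersion $f$ obtained in this way descends to $\C/\Gamma$ if and only if
  $\phi$ has constant multipliers, and it is then stationary. Every stationary
  torus arises in this way.
\end{The}

In particular a torus of quartic type is determined by finitely many constants
subject to algebraic equations.

\begin{proof}
  Suppose that $uv=vu$ and that $\beta w-2n$ is constant. By
  Lemma~\ref{lem:lin}, $R$ then satisfies a homogeneous linear equation along
  every path. So $\ker\M$ is a parallel subbundle for the connection defined by
  \eqref{eq:lin}, and by the same lemma the curvature vanishes on it. Every
  element of $\ker\M|_{z=0}$ therefore extends to a unique solution of
  \eqref{eq:lin} with $R=0$. For $(u,v)=(A,\bar A)$ the map
  $\Xi\mapsto(-j\chi,-jY,j\phi,jX)$ preserves solutions, so $\chi=j\phi$ and
  $Y=jX$ hold everywhere if they hold at $0$. Conversely, \eqref{eq:dirac} and
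  \eqref{eq:lax} imply \eqref{eq:lin} and $R=0$, as we saw above. This proves
  the correspondence in (c), and also its analogue for $\beta=0$. By Cramer's
  rule $F(A,\bar A)$ annihilates $\phi,X,\chi,Y$, which completes (c).

  In (a) we have $\bar AA=\overline{A\bar A}=E$. The equation $R_3=0$
  determines $X_0$ from $\phi_0$. The other three equations of
  \eqref{eq:init} follow from
  \[ R_1=-jR_3,\qquad qR_2=q_zR_1+\bar AR_3+(E-\bar AA)\chi,\qquad R_4=jR_2. \]
  Let $E=1$. Then $q$ has no zeros by \eqref{eq:I}, and after replacing $\phi$
  by $i\phi$ if necessary we have $q=e^\omega$. The pair
  $\varphi=(\phi,\chi)$ solves
  \begin{equation}\label{eq:sinh}
    \varphi_z=\begin{pmatrix}\omega_z&-\lambda e^{-\omega}\\
      -e^{\omega}&0\end{pmatrix}\varphi,\qquad
    \varphi_\zb=\begin{pmatrix}0&e^{\omega}\\
      \lambda^{-1}e^{-\omega}&\omega_\zb\end{pmatrix}\varphi
  \end{equation}
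  with $\lambda=A$, so $\phi$ has no zeros. At a point where $f$ is not
  immersed, $\phi_z\in L$ and hence $A\chi=\alpha_1\phi+\alpha_2\chi$. Applying
  $Aj$ gives $\phi=\bar\alpha_2A\phi-\bar\alpha_1A\chi$. Here $\alpha_2=0$
  would force $\phi=-|\alpha_1|^2\phi$. So the plane $L$ at this point is
  $A$--invariant, and by \eqref{eq:sinh} the map $f$ is constant.

  Existence, uniqueness and boundedness in (b), and the form of $F$, are proved
  in the appendix. For scalar $u,v$ the coefficient matrices of \eqref{eq:lin}
  and those of the equations for $R$ in Lemma~\ref{lem:lin} are trace free.
  Hence $\det\M$ is constant along every local solution of \eqref{eq:II}. The
  last assertions follow from Lemma~\ref{lem:normal} and Theorem~\ref{th:main}.
\end{proof}

If $A$ is diagonalizable, a M\"obius transformation brings it to the form
$A=\diag(u,\bar v,u',\bar v')$. Then
\begin{equation}\label{eq:sym}
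  \phi=(\varphi_1,-\bar\varphi_2,\varphi_1',-\bar\varphi_2'),\qquad
  f=\begin{pmatrix}\varphi_1&-\bar\varphi_2\\
     \varphi_2&\bar\varphi_1\end{pmatrix}^{-1}
    \begin{pmatrix}\varphi_1'&-\bar\varphi_2'\\
     \varphi_2'&\bar\varphi_1'\end{pmatrix}\in\mathbb H\cup\{\infty\}.
\end{equation}
Here $\varphi$ and $\varphi'$ are scalar solutions of \eqref{eq:dirac} which
belong to two points $(u,v)$ and $(u',v')$ of the conic $uv=E$ or of the
quartic $F=0$. For $E=1$ they are arbitrary solutions of \eqref{eq:sinh} with
$\lambda=u$ and $\lambda=u'$. Up to the scalar gauge $e^{\omega/2}$,
\eqref{eq:sinh} is the standard Lax pair of the sinh--Gordon equation. For
$|u|=|u'|=1$, \eqref{eq:sym} is the Sym--Bobenko formula for CMC surfaces in
$S^3$, see \cite{Bob}.

\section{Isothermic and Constrained Willmore Stationary Tori}

\begin{The}\label{th:iso}
  Let $f\colon T^2\to S^4$ be stationary.
  \begin{enumerate}[\rm(a)]
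  \item If the normal bundle is flat, $f$ is strongly isothermic. If $f$ lies
    in a 3--sphere, it is of CMC type.
  \item Suppose that $f$ is not of quartic type, and let $A$ be as in {\rm(I)}.
    Then the normal bundle is flat if and only if $f$ is a CMC torus in a
    3--dimensional space form subgeometry. In this case $A$ satisfies a
    quadratic equation.
  \item Under the assumptions of {\rm(b)}, $f$ is constrained Willmore if and
    only if it is such a CMC torus or $\im(A+\mu)$ lies in a quaternionic line
    for some $\mu\in\C$.
  \end{enumerate}
\end{The}

For $E=1$ the second case of (c) has a simple meaning. Take the quaternionic
line as the point at infinity. Then one of the two Gauss maps of $f$ in $\R^4$
is framed by \eqref{eq:sinh} at the unitary parameter $-\mu$ and is therefore
harmonic. Constrained Willmore tori of this kind are studied in
\cite[Section~6]{Bo10}.

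\begin{proof}
  Take $A$ and $\phi$ as in Lemma~\ref{lem:normal}. In the basis
  $\phi,\phi_z,\chi,\chi_\zb$ the diagonal entries of $A$ are $b+w$,
  $a_z+a^2+b+w$, $0$ and $\beta\bar a$. Thus
  \begin{equation}\label{eq:trace}
    \tr A=2(b+w)+a_z+a^2+\beta\bar a.
  \end{equation}
  By \eqref{eq:gcr} and \eqref{eq:stat} we have
  $(b+w)_\zb=q\bar q_z-p\bar p_z-aa_\zb$. The $\zb$--derivative of
  \eqref{eq:trace} therefore reads
  \begin{equation}\label{eq:phase}
    \bar pp_z-p\bar p_z=\bar qq_z-q\bar q_z-\beta\bar a_\zb.
  \end{equation}

  (a) If the normal bundle is flat, then $|p|=|q|$ and $a$ is constant. By
  \eqref{eq:phase} the unimodular function $p/q$ is anti--holomorphic where it
  is defined. Analyticity gives $p=e^{i\theta}q$ with constant $\theta$. Hence
  $\bar\kappa=-e^{-i\theta}\kappa$, and $f$ is strongly isothermic.

  Suppose that $\Psi$ is orthogonal to a constant unit vector
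  $\xi\in\R^{5,1}$. Then $\xi$ is a parallel normal field, $\kappa\perp\xi$,
  and $J\kappa$ is a multiple of $\xi$. For a trace free generator $A$, the
  skew map $x\mapsto\langle Ax,\xi\rangle\xi+\langle x,\xi\rangle A\xi$ is
  again a generator, and it has no tangential part. For this generator
  $a=\beta=0$ by \eqref{eq:tang}. So $\nu_1$ and $\nu_2$ are parallel, and
  $\kappa\perp\xi$ makes $p$ a constant multiple of $\bar q$. Together with
  $p=e^{i\theta}q$ this gives $n=0$, which led to type (I) in the proof of
  Theorem~\ref{th:main}.

  From now on $f$ is of CMC type and not equivariant. By Lemma~\ref{lem:basic},
  \begin{equation}\label{eq:nodir}
    \text{$p$ and $q$ are not constant in a common direction.}
  \end{equation}
  By \eqref{eq:phase} and analyticity, $p$ is a constant multiple of a real
  function. Since $q$ is real, the multipliers of $p,q,e$ are $\pm1$. Thus
  \[ m=pq\qquad\text{and}\qquad
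     \zeta=pq_\zb+eq=pq_\zb-qp_\zb-\bar am \]
  are periodic. Inserting \eqref{eq:frame} into \eqref{eq:lax} and using
  $q\phi_z=q_z\phi-A\chi$ and $q\chi_\zb=q_\zb\chi+\bar A\phi$ gives
  \begin{equation}\label{eq:rel}
    qA\phi=-W\phi+\zeta\chi+p\bar A\phi-aA\chi.
  \end{equation}

  (b) Let the normal bundle be flat. Then $p=e^{i\theta}q$, $a$ is constant,
  and $k=b+w$ is constant by \eqref{eq:trace}. The last equation of
  \eqref{eq:gcr} becomes
  \[ aq_z-e^{i\theta}\bar aq_\zb=-(k+e^{i\theta}\bar k)q. \]
  Evaluating at a maximum of $q^2$ shows that the constant on the right is
  zero. Then \eqref{eq:nodir} forces $a=0$. By \eqref{eq:nu} the vector
  $\nu_1+e^{i\theta}\nu_2$ has vanishing $z$--derivative. It is a constant
  multiple of a real normal vector, so it is constant and $f$ lies in a
  3--sphere. By \cite[Corollary~4.2]{Bo}, quoted in the introduction, $f$ is a
  CMC torus. Moreover \eqref{eq:rel} reads
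  $A\phi=k\phi+e^{i\theta}\bar A\phi$, whence $A^2=kA+e^{i\theta}E$.
  Conversely, tori in a 3--sphere have flat normal bundle.

  (c) CMC tori are constrained Willmore. Suppose that $\im(A+\mu)$ lies in a
  quaternionic line $L_0$. Then so does $\im(\bar A+\bar\mu)$. On a dense set
  $\phi$ and $\chi$ are independent modulo $L_0$, and the $\phi$--component of
  \eqref{eq:rel} modulo $L_0$ is \eqref{eq:cw}.

  For the converse note that \eqref{eq:I} gives
  $qq_{zz\zb}-q_\zb q_{zz}=-4q^3q_z$. Together with \eqref{eq:gcr} this yields
  \begin{align*}
    \zeta_\zb&=qW+p\overline W,\\
    qW_\zb-q_\zb W&=-4q^3q_z-a_\zb qq_z-a(E-q^4)-q^2b_\zb=-Ea-m\bar\zeta.
  \end{align*}
  Assume $W=\mu q-\bar\mu p$. The first identity becomes
  $\zeta_\zb=-\mu a_\zb$, so $T=\zeta+\mu a$ is constant. The left hand side of
  the second is $\bar\mu(\zeta+\bar am)$, so
  \begin{equation}\label{eq:T}
    \bar\mu T+m\bar T=(|\mu|^2-E)a.
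  \end{equation}

  We claim that $T=0$. Suppose first that $T\neq0$ and $|\mu|^2\neq E$. Then
  $\bar Tm_\zb=(|\mu|^2-E)(|p|^2-q^2)$ is real. As $m$ is a constant multiple
  of a real function, $m$ is constant in some direction, and then so is
  $|p|^2-q^2$. These two functions determine $|p|$ and $|q|$, which contradicts
  \eqref{eq:nodir}. Suppose next that $T\neq0$ and $|\mu|^2=E$. Then $m$ is
  constant with $|m|=|\mu|$, and $m\neq0$ by Lemma~\ref{lem:basic} and
  analyticity. Inserting $\zeta=m(2q_\zb/q-\bar a)$ into \eqref{eq:T} gives
  $\bar\mu q_\zb+\bar mq_z=0$. So $q$ and $p=m/q$ again contradict
  \eqref{eq:nodir}.

  Thus $T=0$. By \eqref{eq:T} either $a=0$, and (b) applies, or $|\mu|^2=E$. In
  the latter case we write \eqref{eq:rel} as
  \[ (A+\mu)(q\phi+a\chi)=p(\bar A+\bar\mu)\phi. \]
  It suffices to show that the $j$--invariant space
  $I=\im(A+\mu)+\im(\bar A+\bar\mu)$ is not $\C^4$. Choose a point with
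  $pq\neq0$. If $\mu\neq0$, then $\mu(\bar A+\bar\mu)=(A+\mu)\bar A$. So
  $I=\im(A+\mu)$, and $A+\mu$ annihilates the vector
  $q\phi+a\chi-\mu^{-1}p\bar A\phi$, which is non--zero by \eqref{eq:laxbar}.
  If $\mu=0$, then $A\bar A=0$, so $A$ and $\bar A$ have rank at most two. Both
  images contain $p\bar A\phi\neq0$, and hence $\dim I\leq3$.
\end{proof}

\section{Stationary Tori that Lie in No 3--Sphere}

\begin{The}\label{th:ex1}
  For every $g\geq2$ there are non--equivariant stationary tori $f_1$ and $f_2$
  of CMC type whose potential is a sinh--Gordon solution of spectral genus $g$.
  They are not isothermic and lie in no 3--sphere. The torus $f_2$ is
  constrained Willmore and $f_1$ is not.
\end{The}
\begin{proof}
  By \cite{EKT,Ja} there is a CMC torus $\C/\Gamma\to\R^3$ with a smooth
  spectral curve of genus $g$. We need the following facts about its
  $\Gamma$--periodic sinh--Gordon solution $\omega$, see \cite{Hi,Bob} and the
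  summary in \cite[Section~2]{CS}. The eigenlines of the
  $\mathrm{SL}_2(\C)$--holonomy of \eqref{eq:sinh} form a double cover of the
  $\lambda$--sphere. It is branched over $0$, $\infty$ and $g$ distinct pairs
  $\lambda_k,1/\bar\lambda_k$ with $0<|\lambda_k|<1$. At the $\lambda_k$ all
  eigenvalues of the holonomy are $\pm1$. At the Sym point $\lambda_0\in S^1$
  the holonomy itself is $\pm1$.

  Taking a common eigenvector of the holonomy, we obtain a non--zero
  $2\Gamma$--periodic solution of \eqref{eq:sinh} at each of
  $\lambda_0,\lambda_1,\lambda_2$. Formula \eqref{eq:sym} now defines maps
  $f_1,f_2\colon\C/2\Gamma\to S^4$ with
  \[ A_1=\diag(\lambda_1,1/\bar\lambda_1,\lambda_2,1/\bar\lambda_2),\qquad
     A_2=\diag(\lambda_1,1/\bar\lambda_1,\lambda_0,\lambda_0). \]
  The only quaternionic lines invariant under $A_1$ or $A_2$ are
  $\C^2\oplus0$ and $0\oplus\C^2$, and $\phi$ never lies in either. By the
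  proof of Theorem~\ref{th:int}(a), both maps are immersions. They are
  stationary tori of CMC type.

  If $\omega$ were constant in some direction, the coefficient matrix of
  \eqref{eq:sinh} in that direction would commute with the holonomy. Its
  discriminant has the form $c_1\lambda+c_0+\bar c_1\lambda^{-1}$ with
  $c_1\neq0$, so we would have $g\leq1$. Hence the tori are not equivariant and
  not of quartic type. Since $A_1$ and $A_2$ have more than two eigenvalues,
  the normal bundles are not flat, by Theorem~\ref{th:iso}(b). Finally,
  $A_1+\mu$ has rank at least three for all $\mu$, while
  $\im(A_2-\lambda_0)=\C^2\oplus0$. Now apply Theorem~\ref{th:iso}(c).
\end{proof}

\begin{The}\label{th:ex2}
  Every product of two circles in $S^3$, in particular the Clifford torus, is a
  $C^\infty$--limit of embedded stationary tori of quartic type for which $F=0$
  is a smooth projective curve of genus three. These tori are not equivariant,
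  are not of CMC type, and lie in no 3--sphere.
\end{The}
\begin{proof}
  \emph{The potentials.} For $\rho>0$ and small $\epsilon\in\R$ let $q$ be the
  solution of \eqref{eq:II} with $C=0$ and
  $(q,q_z,q_\zb,q_{z\zb})(0)=(\rho,0,0,\epsilon)$. Let
  $\vartheta=e^{2\pi i/3}$. For $C=0$ the system is invariant under
  $q(z)\mapsto\overline{q(\zb)}$ and $q(z)\mapsto q(\vartheta z)$. By
  uniqueness, $q(\zb)=\overline{q(z)}$, and $q$ is invariant under the rotation
  by $2\pi/3$ about any point at which $dq=0$.

  For $\epsilon=0$ we have $q\equiv\rho$, so $\eta=(q-\rho)/\epsilon$ is smooth
  in $(z,\rho,\epsilon)$. At $\epsilon=0$ it solves the linearized equations
  \[ \eta_{zz}+\eta_\zb+2\rho^2(\eta-\bar\eta)_\zb=0,\qquad
     \bar\eta_{zz}-\bar\eta_\zb+2\rho^2(\eta-\bar\eta)_\zb=0. \]
  With $\sigma=\sqrt{1+4\rho^2}$, one solution is
  $\eta_0=\sigma\cos(2\sigma\Im z)+i\sin(2\sigma\Im z)$. Comparing initial
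  values shows that at $\epsilon=0$
  \[ \eta(z)=\frac1{3\sigma^3}\sum_{k=0}^2
     \bigl(\sigma-\eta_0(\vartheta^kz)\bigr). \]
  This function has the real period $\ell_0=2\pi/(\sqrt3\sigma)$. Hence, with
  $z=x+iy$, it satisfies $d\eta=0$, $\eta_{z\zb}=1$ and $\eta_{xx}=2$ at
  $\ell_0$.

  On the real axis $q,q_z,q_\zb,q_{z\zb}$ are real. By the implicit function
  theorem $\eta_x$ has a real zero $\ell=\ell(\rho,\epsilon)$ which is smooth
  in the parameters and equals $\ell_0$ for $\epsilon=0$. There $q_\zb=-q_z$.
  Evaluating the constant $F_{10}$ of the appendix at $0$ and at $\ell$ gives
  \[ 0=q_z\bigl((1+4q^2)q_z-2q_{z\zb}\bigr)\quad\text{at }z=\ell. \]
  The second factor is $-2\epsilon+O(\epsilon^2)$. So $dq=0$ at $\ell$.
  Composing the rotations about $0$ and $\ell$ shows that $q$ is periodic under
  $(1-\vartheta)\ell\,\Z[\vartheta]$, and in particular under
  \[ \Lambda=3\ell\,\Z+i\sqrt3\,\ell\,\Z. \]

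  \emph{The quartic.} Let $\epsilon\neq0$ and
  $s_0=\rho(1+\rho^2)+\epsilon>0$. By the appendix,
  \begin{gather*}
    F=u^2v^2-u^3-v^3+(1+\rho^2-2\rho s_0)uv+(1+\rho^2)s_0^2,\\
    F(u,u)=(u^2-u-\rho s_0)^2+(\rho u-s_0)^2.
  \end{gather*}
  The two points at infinity are smooth. At a finite singular point,
  $uF_u-vF_v=0$ gives $u^3=v^3$. By the symmetry
  $(u,v)\mapsto(\vartheta u,\bar\vartheta v)$ we may assume $u=v$, so $F(u,u)$
  would have a multiple root. But its factors
  $u^2-u-\rho s_0\pm i(\rho u-s_0)$ have the non--zero discriminants
  $(1\mp i\rho)(1\mp i\rho\pm4is_0)$. A common root would be $u=s_0/\rho$,
  where both equal $s_0\epsilon/\rho^2\neq0$. So the quartic is smooth.

  \emph{Closing.} Fix large integers $k_1,k_2$ and put
  \[ \Gamma=3k_1\ell\,\Z+i\sqrt3\,k_2\ell\,\Z,\qquad
     \xi_1=\frac{\pi}{3k_1\ell},\qquad \xi_2=\frac{\pi}{\sqrt3\,k_2\ell}. \]
  For $\epsilon=0$ the function
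  \[ 4\rho^2-\xi_1^2-\xi_2^2
     =4\rho^2-(1+4\rho^2)\Bigl(\frac1{12k_1^2}+\frac1{4k_2^2}\Bigr) \]
  changes sign at a small value $\rho_0$ of $\rho$. The scalar solutions of
  \eqref{eq:dirac} which are $e^{i(\xi x+\xi_2y)}$ times a $\Lambda$--periodic
  function, with $\xi\in\C$, correspond to the eigenfunctions with eigenvalue
  $-i\xi$ of the elliptic operator
  \[ H=\begin{pmatrix}2\partial_\zb-\xi_2&-2q\\
       2\bar q&2\partial_z+\xi_2\end{pmatrix}\quad\text{on }\C/\Lambda. \]
  For $\epsilon=0$, the determinant of $H+i\xi$ on the Fourier mode
  $e^{i(m_1x+m_2y)}$ is $4\rho^2-(\xi+m_1)^2-(\xi_2+m_2)^2$. Non--zero
  frequencies $(m_1,m_2)$ have length at least $\sigma/\sqrt3$, which exceeds
  $4\rho_0$ for large $k_1,k_2$. So at $(\rho,\epsilon)=(\rho_0,0)$ the number
  $-i\xi_1$ is an isolated and algebraically simple eigenvalue of $H$.

  After rescaling $z$ by $\ell$, the operators $\ell H$ act on a fixed torus
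  and differ by terms of order zero. Hence the simple eigenvalue $-i\xi$ and
  its eigenfunction persist and depend continuously on $(\rho,\epsilon)$, see
  \cite[Chapter~IV, \S3]{Ka}. By elliptic regularity the eigenfunction is
  continuous in $C^\infty$. For $\epsilon=0$ we have
  $\xi=(4\rho^2-\xi_2^2)^{1/2}$, so $\xi-\xi_1$ changes sign at $\rho_0$. For
  each small $\epsilon$ we can therefore choose $\rho$ with $\Re\xi=\xi_1$,
  such that $\rho\to\rho_0$ as $\epsilon\to0$.

  Let $\varphi$ be the resulting solution of \eqref{eq:dirac}. Then
  $\varphi'(z)=(\varphi_2(\zb),-\varphi_1(\zb))$ is another solution. On the
  two generators of $\Gamma$ both have the same real multipliers
  $-e^{-3k_1\ell\Im\xi}$ and $-1$. So \eqref{eq:sym} defines a map
  $f\colon\C/\Gamma\to S^4$. For $\epsilon=0$ we may take
  $\varphi=e^{i(\xi_1x+\xi_2y)}(1,\tau)$ with the unimodular number
  $\tau=(i\xi_1-\xi_2)/2\rho_0$. The first column of $f$ is then
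  \[ \frac1{2\rho_0}\bigl(i\xi_1e^{-2i\xi_2y},\ \tau\xi_2e^{2i\xi_1x}\bigr). \]
  This embeds $\C/\Gamma$ as a product of circles in $S^3$ whose radii have the
  ratio $\sqrt3k_1/k_2$. These ratios are dense, and $f$ is still an embedding
  for small $\epsilon$.

  By simplicity of the eigenvalue, $\varphi$ spans the space of solutions of
  \eqref{eq:dirac} with its $\Lambda$--multiplier. By symmetry the same holds
  for $\varphi'$, $(-\bar\varphi_2,\bar\varphi_1)$ and
  $(-\bar\varphi_2',\bar\varphi_1')$. The operator of Lemma~\ref{lem:normal}
  has $\Lambda$--periodic coefficients, so these four solutions are
  eigenvectors of it. Thus \eqref{eq:lax} holds with $\beta=1$ and a diagonal
  matrix $A$, and $f$ is of quartic type.

  At $z=0$ the function $|q|^2$ has a critical point with $(|q|^2)_{zz}=0$ and
  $(|q|^2)_{z\zb}=2\rho\epsilon$. For $\epsilon\neq0$ it is non--degenerate, so
  $f$ is not equivariant. By Theorems~\ref{th:main} and~\ref{th:iso}(a), $f$ is
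  not of CMC type and lies in no 3--sphere.
\end{proof}

\section*{Appendix}

We complete the proof of Theorem~\ref{th:int}(b). Write $q_1=q_z$, $q_2=q_\zb$
and $\Delta=1+|q|^2$, so that $n=\bar qq_2-q\bar q_1$, $w=2n+C$ and $N=n+C$. By
\eqref{eq:ds}, the system \eqref{eq:II} is equivalent to
\begin{align*}
  \partial_z(q,q_1,q_2,s)&=
    (q_1,\ -wq-q_2,\ s-\Delta q,\ -q^2\bar q_2-wq_2+\bar wq),\\
  \partial_\zb(q,q_1,q_2,s)&=
    (q_2,\ s-\Delta q,\ q_1-\bar wq,\ -q^2\bar q_1-\bar wq_1-wq).
\end{align*}
These formulas define two real polynomial vector fields $\partial_x$ and
$\partial_y$ on $\C^4$, for which $w_\zb=2(|q|^2)_z$ holds identically. Their
commutator clearly annihilates $q$. It annihilates $q_1$ and $q_2$ by the
computation which gave \eqref{eq:ds}. With $P=|q_1|^2-|q_2|^2$ we find
\begin{align*}
  (s_z)_\zb-(s_\zb)_z&=2qP+(\bar w_zq_1-w_\zb q_2)+q(w_z+\bar w_\zb)\\
  &=2qP+2qP-4qP=0.
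\end{align*}
So the vector fields commute, and all initial values give unique local
solutions.

For a polynomial $G$ put $G^*(u,v)=\overline{G(\bar v,\bar u)}$. Laplace
expansion along the first two rows of $\M$ gives
\[ F=m_{12}m_{12}^*+m_{34}m_{34}^*+m_{14}m_{14}^*+m_{23}m_{23}^*
     -m_{13}m_{24}^*-m_{24}m_{13}^*, \]
where
\begin{align*}
  m_{12}&=v^2-u+N, & m_{13}&=vs+(u-N)q_2, & m_{14}&=(N-u)q-vq_1,\\
  m_{34}&=qs-q_1q_2, & m_{24}&=q_1+vq, & m_{23}&=-s-vq_2.
\end{align*}
Hence $F$ has the stated form, with
\begin{align*}
  F_{11}&=\Delta+|q_1|^2+|q_2|^2-2\Re(s\bar q),\\
  F_{10}&=Nn-\Delta\bar N+s\bar q_2-\bar sq_1-\bar q_1q_2,\\
  \Delta F_{00}&=|\Delta N+q_1\bar q_2|^2+|\Delta s-\bar qq_1q_2|^2.
\end{align*}
The last formula gives $|s\bar q-\bar q^2q_1q_2/\Delta|\leq\sqrt{F_{00}}$, and
therefore
\[ \Delta+\frac{|q_1|^2+|q_2|^2}{\Delta}\leq F_{11}+2\sqrt{F_{00}}. \]
We have seen that $F$ is constant along local solutions. So $q,q_1,q_2$ and
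then $s$ stay in a compact set. The two flows are thus complete, and every
local solution extends to a bounded solution on $\C$.

\end{document}
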